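# Douady's conjecture for cohesive analytic subvarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every complete separable metric space is homeomorphic to an analytic subvariety of $\ell_1$ in the sense of Lempert and Patyi, and every compact metric space to such a subvariety of Hilbert space. Thus cohesion of the ideal sheaves, which was proposed as a test for excluding pathological analytic sets, puts no restriction on their topology.

## 1. Introduction

It has long been unclear what a singular complex variety should be in infinite dimensions. Loci of zeros of analytic maps between Banach spaces [D1] form too wide a class. Douady [D2] found every compact metric space among them and conjectured the same for complete metric spaces. Pestov proved the conjecture in an isometric form [P1], and later in a topological form inside Hilbert spaces [P2].

Lempert and Patyi [LP] proposed a remedy. They introduced *cohesive* sheaves as a substitute for coherent ones, proved Cartan's Theorems A and B for them in spaces with an unconditional basis, and defined subvarieties by systems of cohesive ideal sheaves. We need only the reduced case. A closed subset $X$ of a Banach space is an *analytic subvariety* if, for every Banach space $E$, the sheaf $\mathcal J_X^E$ of $E$-valued holomorphic germs vanishing on $X$ is cohesive (see §5).

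In spaces with an unconditional basis, direct submanifolds pass this test [LP]. In $\mathbb C^n$ only ordinary analytic sets do [L3]. Certain pathological sets fail it, which led Lempert to suggest that "intuitively bizarre analytic subsets can be eliminated from complex geometry by testing whether their ideal sheaf is cohesive" [L2, Introduction].

This turns out not to be so. For separable spaces, Douady's conjecture remains true in the new setting.

**Main Theorem.**

(i) *Every complete separable metric space is homeomorphic to an analytic subvariety of $\ell_1$.*

(ii) *Every compact metric space is homeomorphic to an analytic subvariety of $\ell_2$.*

(iii) *Every complete separable metric space whose Lipschitz-free space has the bounded approximation property is isometric to an analytic subvariety of a Banach space with a Schauder basis.*

*None of these subvarieties contains a non-constant analytic disc. Those in* (i) *and* (ii) *are loci of zeros of continuous polynomial maps of degree at most $2$.*

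Part (iii) covers, for instance, every separable real Banach space with the bounded approximation property [GK].

**Corollary 1.** *A topological space is homeomorphic to an analytic subvariety of a separable Banach space if and only if it is Polish.*

**Corollary 2.** *Every Polish space has a closed copy $X\subset\ell_1$ such that, for each pseudoconvex open $U\subset\ell_1$, every locally Lipschitz map from $X\cap U$ to a Banach space extends holomorphically to $U$.*

The proof starts from the Banach coalgebra of [P1]. There the comultiplication supplied equations for $X$. Here it supplies all their syzygies, in the form of a Koszul complex with coefficients in a space of functions on $X$. A quantitative form of the weak closedness of $X$ makes this complex locally exact, with bounds. Plurisubharmonic domination then gives exactness over every pseudoconvex set.

## 2. Free Banach spaces

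From now on Banach spaces are complex and metric spaces are non-empty. We write $\mathcal L(E,F)$ for the bounded operators and $\hat\otimes$ for the projective tensor product.

For a subset $X$ of a Banach space $Z$, let $B(X)$ be the free Banach space ([AE]; [P1, §2]) over $X$ with the metric $\|x-y\|$ and the norm function $1+\|x\|$. There is an isometric embedding $x\mapsto\delta_x$ of $X$ into $B(X)$ with dense span and $\|\delta_x\|=1+\|x\|$. Every $M$-Lipschitz map $f$ from $X$ to a Banach space with $\|f(x)\|\le M(1+\|x\|)$ has a linear extension $\bar f$ to $B(X)$ of norm at most $M$.

**Definition 1.** A closed set $X\subset Z$ is *free* if there is $P\in\mathcal L(Z,B(X))$ with $Px=\delta_x$ for all $x\in X$.

**Assertion 1.** *A metric space as in part* (iii) *of the Main Theorem is isometric to a free subset of a Banach space with a Schauder basis.*

*Proof.* Let $B$ be the free Banach space over $(X,\rho)$ with the norm function $\alpha=1+\rho(\cdot,x_0)$. It is isomorphic to the direct sum of $\mathbb C$ and the complexified Lipschitz-free space, so it is separable and has the bounded approximation property. By [Pe], [JRZ], such a space is a direct summand of a space $Z$ with a basis. Norm $Z$ so that $B$ embeds isometrically. On $X$ we have $1+\|x\|\le2\alpha(x)$, so $x\mapsto\delta_x$ extends to a bounded operator $B\to B(X)$. Compose it with the projection $Z\to B$. ∎

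The next proof telescopes over scales, as in Kalton's work on Hölder metrics [K].

**Theorem 1.** *Every complete separable metric space $(X,\rho)$ is homeomorphic to a bounded free subset of $\ell_1$.*

*Proof.* We construct countable locally finite partitions of unity $p_n=(p_{n,i})_{i\in I_n}$, viewed as continuous maps $X\to\ell_1(I_n)$. Let $p_0$ consist of the function $1$. Given $p_0,\dots,p_{n-1}$, choose a countable locally finite partition of unity $(g_l)$ such that each set $\{g_l>0\}$, and its images under $p_0,\dots,p_{n-1}$, have diameter at most $2^{-n}$. Let $p_n$ consist of the non-zero products $p_{n-1,i}g_l$. Each $i\in I_n$ then has a parent $i^-\in I_{n-1}$, and each function is the sum of its children.

Define a bounded continuous map
$$j\colon X\to\ell_1\Big(\bigsqcup_n I_n\Big),\qquad j(x)=(2^{-n}p_n(x))_{n\ge0}.$$
If $n\ge1$ and $\|j(x)-j(y)\|<2^{1-n}$, then $p_n(x)$ and $p_n(y)$ are not disjointly supported, so $\rho(x,y)\le2^{-n}$. Hence $j$ has a uniformly continuous inverse and is a closed embedding. Identify $X$ with $j(X)$.

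The set $\{p_{n,i}>0\}$ has norm diameter at most
$$\sum_{m<n}2^{-m}2^{-n}+\sum_{m\ge n}2^{1-m}\le6\cdot2^{-n}.$$
Choose a point $x_{n,i}$ in it. Define $P$ on the unit vectors by
$$Pe_{0,i}=\delta_{x_{0,i}},\qquad Pe_{n,i}=2^n(\delta_{x_{n,i}}-\delta_{x_{n-1,i^-}})\quad(n\ge1).$$
Then $\|P\|\le12$. The levels $0,\dots,n$ contribute $\sum_ip_{n,i}(x)\delta_{x_{n,i}}$ to $Px$, and this is within $6\cdot2^{-n}$ of $\delta_x$. So $Px=\delta_x$. ∎

**Definition 2.** A set $X\subset Z$ is *weakly separated*, with constant $L\ge1$, if for all $c\in Z$ and $s>0$ there are finitely many $\varphi_j\in Z^*$ of norm at most $L$ such that
$$\max_j\operatorname{Re}\varphi_j(c-x)\ge s\quad\text{whenever }x\in X,\ \|x-c\|\ge s.$$

This property passes to subsets. The following is a quantitative counterpart of [P1, Theorem 2].

**Lemma 1.** *Compact sets and free sets are weakly separated.*

*Proof.* Given $c$ and $s$, choose for each $y\in X$ a unit functional $\varphi_y$ with $\varphi_y(c-y)=\|c-y\|$. If $\|x-c\|\ge s$ and $\|x-y\|\le s/4$, then $\operatorname{Re}2\varphi_y(c-x)\ge s$. For compact $X$, let $y$ run over a finite $s/4$-net.

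Let $X$ be free. Fix $x_0\in X$ and put $M=1+\|x_0\|$. Choose a finite $F\subset X$ containing $x_0$ such that $Pc$ is within $s/(8M)$ of the span of $\{\delta_y:y\in F\}$. For $f=\operatorname{dist}(\cdot,F)$ we have $\|\bar f\|\le M$. The functional $\varphi=\bar f\circ P$ equals $f$ on $X$, and $|\varphi(c)|\le s/8$. So $-8\varphi$ serves all $x$ with $f(x)\ge s/4$. The functionals $2\varphi_y$, $y\in F$, serve the rest. Take $L=\max\{2,8M\|P\|\}$. ∎

## 3. Banach coalgebras

**Definition 3.** Let $X\subset Z$ be closed and bounded. A *coalgebra over $X$* is a Banach space $C$ with a map $X\ni x\mapsto\delta_x\in C$ having dense span, and with bounded operators $\Delta\colon C\to C\hat\otimes C$, $\epsilon\colon C\to\mathbb C$ and $q\colon C\to Z$ such that
$$\Delta\delta_x=\delta_x\otimes\delta_x,\qquad\epsilon\delta_x=1,\qquad q\delta_x=x.$$

We regard $A(E)=\mathcal L(C,E)$ as a space of maps $X\to E$, writing $a(x)=a(\delta_x)$. These spaces contain the constants and the inclusion $X\to Z$. They are closed under pointwise bounded bilinear operations, at the cost of a factor $\|\Delta\|$ in the norm. Also,
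$$\mathcal L(G,A(E))=A(\mathcal L(G,E)).\tag{1}$$

**Definition 4.** The coalgebra is *regular* if the following hold.

(a) For every $E$ and $a\in A(E)$, the pointwise powers $a^{\otimes k}\in A(E^{\hat\otimes k})$ satisfy $\limsup_k\|a^{\otimes k}\|^{1/k}\le\sup_{x\in X}\|a(x)\|$.

(b) For any two subsets of $X$ at positive distance, some $\chi\in A(\mathbb C)$ with $0\le\chi\le1$ equals $0$ on the first and $1$ on the second.

(c) $X$ is weakly separated.

**Assertion 2.** *If $X$ is a closed bounded subset of a free set, then $B(X)$ is a regular coalgebra over $X$.*

*Proof.* As in [P1, Theorem 3], the three operators are linear extensions of bounded Lipschitz maps. The space $A(E)$ consists of all Lipschitz maps $X\to E$, which gives (b). If $m=\sup\|a(x)\|$, then $a^{\otimes k}$ is bounded by $m^k$ and has Lipschitz constant at most $km^{k-1}\operatorname{Lip}a$. This gives (a). Lemma 1 gives (c). ∎

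In Hilbert space we replace Lipschitz functions by a weighted Fourier algebra. (Compare the use of a Sobolev algebra in [P2].) The spectral radius argument below is of Brandenburg's type [Br].

**Theorem 2.** *Every compact metric space has a homeomorphic copy $X\subset\ell_2$ whose closed linear span $C$, with $\delta_x=x$, is a regular coalgebra over $X$.*

*Proof.* Let $\Gamma=\bigoplus_{j\ge1}\mathbb Z$ be the dual of the torus $\mathbb T^\infty$. Put
$$|k|=\sum_j16^j|k_j|,\qquad w(k)=\exp\sqrt{|k|}.$$
Since $\sqrt{|k|}\ge\max_j4^j\sqrt{|k_j|}\ge\sum_j2^j\sqrt{|k_j|}$, the sum $\sum_kw(k)^{-\tau}$ is finite for every $\tau>0$. Also $w(k+l)\le w(k)w(l)^{1/2}$ when $|l|\le|k|$.

Embed $\mathbb T^\infty$ in $H=\ell_2(\Gamma)$ by $g\mapsto(g^k/w(k))_k$, and embed $X$ in $\mathbb T^\infty$. An operator $a\in\mathcal L(H,E)$ restricts to a function on $\mathbb T^\infty$ with absolutely summable Fourier coefficients $\hat a(k)=a(e_k)/w(k)$. Write $\|a\|_\infty$ for the supremum of its norm on $\mathbb T^\infty$. Since $\|\hat a(k)\|\le\min\{\|a\|/w(k),\|a\|_\infty\}$,
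$$[a]:=\sum_kw(k)^{1/2}\|\hat a(k)\|\le M\|a\|^{3/4}\|a\|_\infty^{1/4},\qquad M=\sum_kw(k)^{-1/4}.$$

The pointwise product $a\otimes b$ corresponds to the map
$$e_m\mapsto w(m)\sum_{k+l=m}\hat a(k)\otimes\hat b(l).$$
For fixed $l$, the terms with $|k|\ge|l|$ define the operator
$$e_{k+l}\mapsto\frac{w(k+l)}{w(k)}\,a(e_k)\otimes\hat b(l).$$
It factors through a weighted shift and has norm at most $\|a\|w(l)^{1/2}\|\hat b(l)\|$. The other terms are treated symmetrically. Summing,
$$\|a\otimes b\|\le\|a\|[b]+[a]\|b\|.\tag{2}$$
Taking $a=b=\operatorname{Id}_H$ gives an operator $\Delta_H\colon H\to H\hat\otimes H$ with $\Delta_Hg=g\otimes g$ on $\mathbb T^\infty$. Let $P\colon H\to C$ be the orthogonal projection. Then $C$ is a coalgebra over $X$, with $\Delta=(P\otimes P)\Delta_H|_C$, with $\epsilon$ the coordinate $k=0$, and with $q$ the inclusion.

Functions of Gevrey order $3/2$ on the circle have Fourier coefficients $O(\exp(-c|m|^{2/3}))$ for some $c>0$. As functions of any one coordinate they therefore come from $H^*$. They include $[0,1]$-valued bump functions. Taking finite products, and then expressions $1-\prod_i(1-\chi_i)$, we can separate any two disjoint compact subsets of $\mathbb T^\infty$. This proves (b).

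For $a\in\mathcal L(H,E)$ put $n_k=\|a^{\otimes k}\|$. Since $n_{k+l}\le\|\Delta_H\|n_kn_l$, the limit $R=\lim n_k^{1/k}$ exists. By (2), $n_{2k}\le2Mn_k^{7/4}\|a\|_\infty^{k/4}$, whence $R\le\|a\|_\infty$. An element of $A(E)$ extends to $H$ by means of $P$. Multiplying the extension by a cut-off function equal to $1$ on $X$, we make its supremum on $\mathbb T^\infty$ as close as we like to its supremum on $X$. This proves (a). Lemma 1 gives (c). ∎

## 4. Koszul complexes

Fix a regular coalgebra over $X\subset Z$ and a Banach space $E$. Let $\Lambda_n$ be the space of bounded alternating $n$-linear maps $Z^n\to E$, with $\Lambda_0=E$, and put $K_n=A(\Lambda_n)$. For $Y\subset X$, let $K_n(Y)$ be the closed subspace of maps vanishing off $Y$.

We write a holomorphic map $\omega$ from an open $V\subset Z$ to $K_n$ as $\omega(z,x)$, where $z\in V$ and $x\in X$. For $n\ge1$ put
$$(\partial\omega)(z,x)=\iota_{z-x}\,\omega(z,x),$$
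where $\iota$ is interior multiplication. Thus $\partial$ is given by an operator $K_n\to K_{n-1}$ which is a continuous affine function of $z$, and $\partial\partial=0$.

Call $\omega$ a *cycle* if $n\ge1$ and $\partial\omega=0$, or if $n=0$ and $\omega(x,x)=0$ for all $x\in X\cap V$. Every *boundary* $\partial\eta$ is a cycle.

**Theorem 3.** *If $Z$ has a Schauder basis, then every cycle on a pseudoconvex open set $U\subset Z$ is the boundary of a holomorphic map on $U$.*

For finite-dimensional $Z$ such complexes occur in Taylor's spectral theory [T]. The Koszul complex of a complemented linear subspace is treated in [Pa1] and [LP], and we borrow from these papers the method of exhaustion by ball bundles. We begin with two local solutions.

**Lemma 2.** *Let $\varphi_1,\dots,\varphi_m\in Z^*$, $c\in Z$ and $s>0$ satisfy $\max_j\operatorname{Re}\varphi_j(c-x)\ge s$ on $Y\subset X$. Let $V$ be an open set on which $|\varphi_j(z-c)|<s/4$ for all $j$. Then every bounded cycle $\omega\colon V\to K_n(Y)$ is the boundary of a bounded holomorphic map $V\to K_{n+1}(Y)$.*

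*Proof.* By (b), choose $\psi_j$ equal to $1$ where $\operatorname{Re}\varphi_j(c-x)\ge s$ and to $0$ where $\operatorname{Re}\varphi_j(c-x)\le s/2$. Put $\chi_j=\psi_j\prod_{i<j}(1-\psi_i)$. Then $\sum\chi_j\le1$, with equality on $Y$. For $\xi\in\mathbb C^m$ with all $|\xi_j|\le s/4$, put
$$D_\xi(x)=\sum_j\chi_j(x)\big(\xi_j+\varphi_j(c-x)\big)+s\Big(1-\sum_j\chi_j(x)\Big).$$
This function is bounded and has real part at least $s/4$. So $\sup|1-\tau D_\xi|<1$ for small $\tau>0$, and by (a) it is invertible in $A(\mathbb C)$. The inverse is holomorphic in $\xi$ and bounded on the compact polydisc.

With $\xi_j(z)=\varphi_j(z-c)$, set
$$\theta(z,x)=D_{\xi(z)}(x)^{-1}\sum_j\chi_j(x)\varphi_j.$$
Then $\theta\colon V\to A(Z^*)$ is bounded and holomorphic, and $\theta(z,x)(z-x)=1$ for $x\in Y$. Hence $\partial(\theta\wedge\omega)=\omega$. ∎

**Lemma 3.** *Let $|\cdot|$ be an equivalent norm on $Z$, and let $|x-c|\le1/4$ on $Y\subset X$. Let $\omega$ be a bounded $K_n(Y)$-valued cycle on $\{|z-c|<1\}$. Then on each ball $\{|z-c|<\kappa\}$, $\kappa<1$, it is the boundary of a bounded holomorphic $K_{n+1}(Y)$-valued map.*

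*Proof.* Assume $\kappa>9/10$. By (1) and Cauchy's estimates, the exterior derivative $d\omega$ in $z$ is a bounded holomorphic map from the smaller ball to $K_{n+1}(Y)$. For $|z-c|<\kappa$ and $|v|<\kappa$ put
$$F(z,v)=\int_0^1\tau^n\,d\omega\big(c+\tau(z-c)+(1-\tau)v\big)\,d\tau.$$
Fix $x\in Y$ and put $z_\tau=x+\tau(z-x)$. Since $\omega$ is a cycle, Cartan's formula gives
$$\frac d{d\tau}\big(\tau^n\omega(z_\tau,x)\big)=\tau^n\iota_{z-x}\,d\omega(z_\tau,x),$$
and $\tau^n\omega(z_\tau,x)$ vanishes at $\tau=0$. Therefore
$$\omega(z,x)=\iota_{z-x}\big(F(z,x-c)(x)\big).\tag{3}$$

It remains to substitute $v=x-c$ within $K_{n+1}(Y)$. Expand $F(z,v)=\sum_kF_k(z)v^{\otimes k}$, where $F_k$ is holomorphic with values in $\mathcal L(Z^{\hat\otimes k},K_{n+1}(Y))$. With $Z$ normed by $|\cdot|$, Cauchy's estimates and polarization give $\|F_k(z)\|\le M(e/\kappa)^k$.

By (b), choose $\psi$ equal to $1$ where $|x-c|\le1/4$ and to $0$ where $|x-c|\ge3/10$. Put $a(x)=\psi(x)(x-c)$ and
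$$\eta(z,x)=\sum_k\big(F_k(z)\,a(x)^{\otimes k}\big)(x).$$
By (1), the $k$-th term lies in $K_{n+1}(Y)$ and has norm at most $\|\Delta\|M(e/\kappa)^k\|a^{\otimes k}\|$. Since $3e/10<\kappa$, condition (a) gives uniform convergence. By (3), $\partial\eta=\omega$. ∎

Write $\mathcal O^K$ for the sheaf of holomorphic germs with values in a Banach space $K$. We use the following known results.

**(A)** If $Z$ has a Schauder basis and $U\subset Z$ is pseudoconvex, every locally bounded real function on $U$ is dominated by a continuous plurisubharmonic function [Pa2]. For unconditional bases, which suffice for (i) and (ii), see [L1].

**(B)** If $D\subset\mathbb C^N$ is pseudoconvex, then $H^i(D,\mathcal O^K)=0$ for $i\ge1$ [Bi], [Bu]. If $u$ is continuous and plurisubharmonic on $D$ and $\{u\le0\}$ is compact, then every $K$-valued map holomorphic near this set is a uniform limit on it of maps holomorphic on $D$. (This is [H, Theorem 4.3.2], together with the density of $\mathcal O(V)\otimes K$ in $\mathcal O(V,K)$ for open $V\subset\mathbb C^N$.)

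For the rest of this section, fix $U$ and a cycle $\omega_0\colon U\to K_n$ as in Theorem 3. Let $\pi_N$ be the basis projections, $\sigma_N=1-\pi_N$ and $Z_N=\pi_NZ$. Renorm $Z$ so that all $\pi_N$ and $\sigma_N$ are contractions. Let $L$ be the constant of weak separation for this norm.

By (A), choose a continuous plurisubharmonic $u(z)\ge\|\omega_0(z)\|+\|z\|$ on $U$. The set $\{(z,\lambda)\in U\times\mathbb C:|\lambda|<e^{-u(z)}\}$ is pseudoconvex. For $z\in Z$, let $r(z)$ be the distance from $(z,0)$ to its complement, in the maximum norm. Then:

- $r$ is $1$-Lipschitz, $r\le1$, and $U=\{r>0\}$;
- $-\log r$ is plurisubharmonic on $U$ [M, §37];
- both $z$ and $\omega_0(z)$ are bounded on each set $\{r\ge b\}$, $b>0$, because $r\le e^{-u}$.

For $T\subset U\cap Z_N$ and $\gamma>0$, consider the ball bundle
$$Q_N(T,\gamma)=\{z:\pi_Nz\in T,\ \|\sigma_Nz\|\le\gamma r(\pi_Nz)\}.$$
A *uniform neighbourhood* of $Q\subset Z$ is an open set containing all points within some fixed positive distance of $Q$. Let $\mathcal H(Q,K)$ consist of the bounded holomorphic $K$-valued maps on uniform neighbourhoods of $Q$. Equations between such maps, and the cycle condition, are required to hold on some uniform neighbourhood.

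**Lemma 4.** *Let $T=\{t\in Z_N:r(t)\ge b\}$ with $b>0$, and let $0<\beta\le1/2$ and $m\ge0$. Every cycle in $\mathcal H(Q_N(T,\beta),K_m)$ is the boundary of an element of $\mathcal H(Q_N(T,\beta/(40L)),K_{m+1})$.*

*Proof.* We drop the index $N$ from $\pi$, $\sigma$ and $Q$. Note that $T$ is compact.

*Step 1: reduction to one fibre.* Fix $0<\gamma\le1/2$. The convex boxes
$$V(t,h)=\{z:\|\pi z-t\|<h,\ \|\sigma z\|<\gamma r(t)+h\}$$
form a basis of uniform neighbourhoods of the fibre $Q(t,\gamma)$. Each is also a uniform neighbourhood of the nearby fibres. Hence the germs at points $t\in T$ which extend to elements of $\mathcal H(Q(t,\gamma),K)$ form a subsheaf $\mathcal F^K$ of $\mathcal O^K|_T$.

We have $\Gamma(T,\mathcal F^K)=\mathcal H(Q(T,\gamma),K)$. Indeed, a section is represented by a holomorphic map on a neighbourhood of $T$ in $Z$. It has bounded extensions to boxes whose bases $V(t,h)\cap Z_N$ lie in that neighbourhood. If two boxes meet, their intersection is convex and contains common base points, so the extensions agree there. Finitely many boxes cover a uniform neighbourhood of $Q(T,\gamma)$.

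We claim that $H^i(T,\mathcal F^K)=0$ for $i\ge1$. Let $K'$ be the Banach space of bounded holomorphic maps from the open unit ball of $\sigma Z$ to $K$. The compact set
$$\hat T=\{(t,\lambda)\in T\times\mathbb C:|\lambda|\le\gamma r(t)\}$$
has the basis of pseudoconvex neighbourhoods $\{\max(b,|\lambda|/\gamma)<(1+h)r(t)\}$, $h>0$, in $Z_N\times\mathbb C$. The projection $p\colon\hat T\to T$ is proper, and its fibres are closed discs. By (B) and Leray's theorem, the sheaf $\mathcal S=p_*(\mathcal O^{K'}|_{\hat T})$ has no higher cohomology.

Map $\mathcal F^K$ to $\mathcal S$ by sending $f$ to $\Phi(t,\lambda)(y)=f(t+\lambda y)$. In the other direction, send $\Phi=\sum_k\Phi_k(t)\lambda^k$ to the map
$$t+y\mapsto\sum_k\Phi_k(t)^{(k)}(y),$$
where $(k)$ denotes the $k$-homogeneous Taylor term at $y=0$. Near a given $t_0$ we have $\|\Phi_k(t)\|\le M(\gamma r(t_0)+h)^{-k}$ for some $h>0$, so this series converges uniformly on a box around $Q(t_0,\gamma)$. The second map is a left inverse of the first. Thus $\mathcal F^K$ is a direct summand of $\mathcal S$, and the claim follows.

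Call a pair $(Y,\gamma)$, where $Y\subset X$, *good* if for all $t\in T$ and $m\ge0$ every cycle in $\mathcal H(Q(t,\gamma),K_m(Y))$ is the boundary of an element of $\mathcal H(Q(t,\gamma),K_{m+1}(Y))$. For a good pair, the same holds with $T$ in place of $t$. To see this, put $\mathcal F_m=\mathcal F^{K_m(Y)}$ and $\mathcal B_m=\partial\mathcal F_{m+1}$. A cycle is a section of $\mathcal B_m$, and the sequences
$$0\to\mathcal B_{m+1}\to\mathcal F_{m+1}\to\mathcal B_m\to0$$
are exact. The obstruction to lifting the section lies in
$$H^1(T,\mathcal B_{m+1})\cong H^2(T,\mathcal B_{m+2})\cong\dots\cong H^{2N+1}(T,\mathcal B_{m+2N+1}).$$
The last group vanishes because $\dim T\le2N$.

*Step 2: the pair $(Y_1,\beta)$ is good, where*
$$Y_1=\{x\in X:\|\sigma x\|\le\beta r(\pi x)/4\}.$$
Let $\omega$ be a bounded $K_m(Y_1)$-valued cycle on a box $V(t,h)$. This box is the unit ball about $t$ for the norm
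$$|v|=\max\{\|\pi v\|/h,\ \|\sigma v\|/(\beta r(t)+h)\}.$$
By (b), choose $\psi$ equal to $1$ where $\|\pi x-t\|\le h/8$ and to $0$ where $\|\pi x-t\|\ge h/4$.

If $x\in Y_1$ and $\|\pi x-t\|\le h/4$, then $\|\sigma x\|\le(\beta r(t)+h)/4$, so $|x-t|\le1/4$. Hence Lemma 3 applies to $\psi\omega$. For $\kappa$ close to $1$ it gives a solution on a uniform neighbourhood of the fibre.

Next choose finitely many functionals with $\max_j\operatorname{Re}\varphi_j(v)\ge\|v\|$ on $Z_N$. Lemma 2, with the functionals $\varphi_j\circ\pi$, with $c=t$ and with $s=h/8$, applies to $(1-\psi)\omega$. It too gives a solution on a uniform neighbourhood of the fibre.

*Step 3: the pair $(Y_2,\beta/(40L))$ is good, where*
$$Y_2=\{x\in X:\|\sigma x\|\ge\beta r(\pi x)/4-\beta b/8\}.$$
For $x\in Y_2$ and $t\in T$,
$$\|x-t\|\ge\|\sigma x\|\ge\beta r(t)/8-\|x-t\|/8.$$
So $\|x-t\|\ge s:=\beta r(t)/9$. By weak separation, Lemma 2 applies on any open subset of the ball about $t$ of radius $s/(4L)=\beta r(t)/(36L)$. This ball is a uniform neighbourhood of $Q(t,\beta/(40L))$.

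Finally, $X\setminus Y_1$ and $X\setminus Y_2$ are at positive distance, because $\|\sigma x\|-\beta r(\pi x)/4$ is Lipschitz. Choose $\chi$ as in (b), equal to $0$ on the first set and to $1$ on the second. Given a cycle $\omega$, apply Steps 1 and 2 to $\chi\omega$, and Steps 1 and 3 to $(1-\chi)\omega$. ∎

*Proof of Theorem 3.* Put $\nu_N(z)=\max\{1/N,\|\sigma_Nz\|\}$ and
$$W_N(\gamma)=\{z:\nu_N(z)\le\gamma r(z)\}.$$
For fixed $\gamma$ these sets are bounded and increase with $N$, and their interiors cover $U$. Put $\mu=1/(160L)$. We need two facts.

(I) *For $\gamma\le1$, every cycle in $\mathcal H(W_N(\gamma),K_m)$ is the boundary of an element of $\mathcal H(W_N(\mu\gamma),K_{m+1})$.*

Take $\beta=\gamma/2$ and $b=1/(\beta N)$ in Lemma 4. Since $|r(z)-r(\pi_Nz)|\le\nu_N(z)$, we have $Q_N(T,\beta)\subset W_N(\gamma)$ and $W_N(\mu\gamma)\subset Q_N(T,\beta/(40L))$.

(II) *For $\gamma\le1/8$, every $\zeta\in\mathcal H(W_N(8\gamma),K)$ is a uniform limit on $W_N(\gamma)$ of elements of $\mathcal H(W_{N+1}(1/2),K)$.*

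Let $T'=Z_{N+1}\cap W_N(2\gamma)$. It is a compact sublevel set of the continuous plurisubharmonic function $\log\nu_N-\log r$ on $U\cap Z_{N+1}$. Write $z=t+y$ with $t=\pi_{N+1}z$. Then
$$\max\{\nu_N(t),\|y\|\}\le\nu_N(z)\le\nu_N(t)+\|y\|,\qquad|r(z)-r(t)|\le\|y\|.$$
It follows that
$$W_N(\gamma)\subset Q_{N+1}(T',2\gamma)\subset W_N(8\gamma).$$
Expand $\zeta(t+y)=\sum_k\zeta_k(t)(y)$ in homogeneous polynomials in $y$. On $T'$ we have $\|\zeta_k(t)\|\le M(2\gamma r(t)+h)^{-k}$ for some $h>0$. So the series converges uniformly on $Q_{N+1}(T',2\gamma)$.

Truncate it, and use (B) to approximate the remaining coefficients on $T'$ by maps holomorphic on $U\cap Z_{N+1}$. The result lies in $\mathcal H(W_{N+1}(1/2),K)$, since on $W_{N+1}(1/2)$ the vector $y$ is bounded and $t$ stays in a compact subset of $U\cap Z_{N+1}$. This proves (II).

Now $\omega_0\in\mathcal H(W_N(1),K_n)$ for every $N$. By (I) there are $\eta_N\in\mathcal H(W_N(\mu),K_{n+1})$ with $\partial\eta_N=\omega_0$. We correct them successively. Suppose $\eta_N$ has been fixed. The difference $\eta_{N+1}-\eta_N$ is a cycle, so by (I) it equals $\partial\zeta$ with $\zeta\in\mathcal H(W_N(\mu^2),K_{n+2})$. Approximate $\zeta$ by $\zeta'$ as in (II), and replace $\eta_{N+1}$ by $\eta_{N+1}-\partial\zeta'$. The operator function $\partial$ is bounded on bounded sets, so we can achieve
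$$\|\eta_{N+1}-\eta_N\|\le2^{-N}\quad\text{on }W_N(\mu^2/8).$$
Then $\eta_N$ converges locally uniformly on $U$ to a holomorphic $\eta$ with $\partial\eta=\omega_0$. ∎

## 5. Cohesive sheaves

We spell out the definition of [LP] for the subsheaf $\mathcal J_X^E\subset\mathcal O^E$ with its induced analytic structure.

**Definition 5.** Consider a sequence
$$\dots\to\mathcal O^{F_2}\to\mathcal O^{F_1}\to\mathcal J_X^E\to0$$
over an open set $\Omega$, where the $F_j$ are Banach spaces and the maps are given by holomorphic operator functions. It is a *complete resolution* if the induced sequence
$$\dots\to\mathcal O(U,\mathcal L(G,F_2))\to\mathcal O(U,\mathcal L(G,F_1))\to\Gamma(U,\mathcal J_X^{\mathcal L(G,E)})\to0$$
is exact for every pseudoconvex open $U\subset\Omega$ and every Banach space $G$. The sheaf $\mathcal J_X^E$ is *cohesive* if it has a complete resolution near every point.

**Theorem 4.** *Let $Z$ have a Schauder basis, let $C$ be a regular coalgebra over $X\subset Z$, and let $\Omega\subset Z$ be open and pseudoconvex. Suppose some $P\in\mathcal L(Z,C)$ satisfies $Px=\delta_x$ on $X\cap\Omega$. Then every $\mathcal J_X^E$ has a complete resolution over $\Omega$. The map $\mathcal O^{F_1}\to\mathcal J_X^E$ in it is given by a polynomial of degree at most $2$.*

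*Proof.* Fix $x_0\in X$. Define an affine function $u\colon\Omega\to\mathcal L(K_0,E)$ by
$$u(z)a=a\big(Pz+(1-\epsilon Pz)\delta_{x_0}\big).$$
Regard $E$ as the subspace of constants in $K_0$. Then $u(z)$ is the identity on $E$, and $u(x)a=a(x)$ for $x\in X\cap\Omega$.

Let $R=\{a\in K_0:a(x_0)=0\}$, and define $v\colon\Omega\to\mathcal L(R,K_0)$ by $v(z)a=a-u(z)a$. Each $v(z)$ is injective, and $uv=0$. By (1), $v$ is a cycle of degree $0$ for the coefficient space $\mathcal L(R,E)$. Theorem 3 gives a holomorphic $w\colon\Omega\to\mathcal L(R,K_1)$ with $\partial w=v$. Consider
$$\cdots\xrightarrow{\ \partial\ }\mathcal O^{K_3}\xrightarrow{(\partial,0)}\mathcal O^{K_2\oplus R}\xrightarrow{\partial+w}\mathcal O^{K_1}\xrightarrow{\ u\partial\ }\mathcal J_X^E\to0.$$
This is a complex, and $u\partial$ has degree at most $2$ in $z$.

By (1), applying $\mathcal L(G,\cdot)$ produces a sequence of the same form with $\mathcal L(G,E)$ in place of $E$, in which $\partial w=v$ still holds. So it suffices to check exactness of sections over a pseudoconvex $U\subset\Omega$.

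*At $\mathcal J_X^E$.* A section $f$ is a cycle of degree $0$ which does not depend on $x$. By Theorem 3, $f=\partial\eta$, and then $f=u\partial\eta$.

*At $K_1$.* Suppose $u\partial\eta=0$. Put $a(z)=\partial\eta(z)-\partial\eta(z,x_0)\in R$. Then $va=\partial\eta$, so $\eta-wa$ is a cycle. By Theorem 3, $\eta=\partial\zeta+wa$.

*At $K_2\oplus R$.* If $\partial\zeta+wa=0$, applying $\partial$ gives $va=0$. So $a=0$, and $\zeta$ is a cycle, hence a boundary.

Exactness at the remaining terms is Theorem 3. ∎

## 6. Proofs

*Main Theorem:* For (i), take $X\subset\ell_1$ from Theorem 1. By Assertion 2, Theorem 4 applies with $C=B(X)$ and $\Omega=\ell_1$. For (ii), take $X$ and $C$ from Theorem 2, and apply Theorem 4 with $P$ the orthogonal projection and $\Omega=\ell_2$. In both cases, with $E=\mathbb C$, the polynomial $u\partial$ vanishes on $X$. It vanishes nowhere else, since it generates $\mathcal J_X^{\mathbb C}$.

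For (iii), take the free set $X\subset Z$ from Assertion 1. For large $b$ put $X_b=\{x\in X:\|x\|\le b+1\}$. Let $\chi\colon X\to[0,1]$ be Lipschitz, equal to $1$ for $\|x\|\le b$ and to $0$ for $\|x\|\ge b+1$. The map $x\mapsto\chi(x)\delta_x\in B(X_b)$, extended by zero, is bounded and Lipschitz on $X$. Since $X$ is free, it extends to an operator $Z\to B(X_b)$. By Assertion 2 and Theorem 4, each $\mathcal J_{X_b}^E$ has a complete resolution over the ball $\{\|z\|<b\}$. There it coincides with $\mathcal J_X^E$, and these balls cover $Z$.

In all three cases, the continuous linear functionals which are real on $X$ separate its points. Such a functional is constant on any analytic disc in $X$, so the disc is constant. ∎

*Corollary 1:* A closed subset of a separable Banach space is Polish. The converse is (i). ∎

*Corollary 2:* Take $X$ as in (i). Holomorphic maps are locally Lipschitz. Conversely, every germ of a Lipschitz map $X\to E$ has a globally Lipschitz representative, obtained by a cut-off, and this extends linearly to $\ell_1$ because $X$ is free. Thus $\mathcal O^E/\mathcal J_X^E$ is the sheaf of locally Lipschitz $E$-valued maps on $X$.

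By [LP], a cohesive sheaf on a pseudoconvex open subset of a space with an unconditional basis has no higher cohomology. So $H^1(U,\mathcal J_X^E)=0$, and every section of the quotient over $U$ lifts to $\mathcal O(U,E)$. ∎

## 7. Open question

In Hilbert space our construction covers compact metric spaces, while general Polish spaces are realized in $\ell_1$. Is every Polish space homeomorphic to an analytic subvariety of $\ell_2$?
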